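\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{H_{\mathrm{CK}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{sp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A dichotomy for free hypergraph C*-algebras]{An Adian--Rabin dichotomy for\\ free hypergraph C*-algebras}
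\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{free hypergraph C*-algebra, arithmetical hierarchy, residual finite-dimensionality, Adian--Rabin theorem, Kochen--Specker set}
\subjclass[2020]{Primary: 46L05, 03D80; Secondary: 03D55, 81P13.}

\begin{abstract}
The free hypergraph C*-algebra $C^*(H)$ has a generating projection for each vertex of a finite hypergraph $H$, and a partition of unity relation for each edge. Fritz proved that residual finite-dimensionality of $C^*(H)$ is undecidable. He left open whether it is semi-decidable, and asked for an Adian--Rabin theorem for these algebras.

We show that residual finite-dimensionality is $\Pi^0_2$-complete, so that it stays undecidable given an oracle for the halting problem. This is one case of a dichotomy which covers every nontrivial property that passes to (not necessarily unital) C*-subalgebras. If the only free hypergraph C*-algebras with the property are of the form $\C^n$ or $C^*(\Z_2^{*k})$, then it is $\Sigma^0_1$-complete. In all other cases it is $\Pi^0_2$-hard. The main construction turns a $\Pi^0_2$ sentence into a hypergraph whose C*-algebra is $M_3(\C)$ if the sentence is true, and contains a prescribed free hypergraph C*-algebra if it is false.
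\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider five projections subject to the two relations
\begin{equation}\label{twoedges}
	a_0+a_1+z=1,\qquad b_0+b_1+z=1.
\end{equation}
Here $z$ is central, and the universal C*-algebra is $T\oplus\C$, where $T=C^*(\Z_2*\Z_2)$ is generated by two free projections. All of its irreducible representations have dimension at most two. We will see that recognizing this harmless algebra from other relations of the same shape is strictly harder than the halting problem.

Relations of this shape are described by a finite hypergraph $H$. The \emph{free hypergraph C*-algebra} $C^*(H)$ of~\cite{afls,fritz} is the universal unital C*-algebra generated by projections $p_v$, one for each vertex, such that $\sum_{v\in e}p_v=1$ for each edge $e$. These algebras are exactly the C*-algebras of synchronous nonlocal games~\cite{fritz}. Based on Slofstra's embedding theorem~\cite{slofstra}, Fritz showed that no algorithm decides whether $C^*(H)$ is zero, whether it is residually finite-dimensional, whether it is nonzero without finite-dimensional representations, or whether it has a tracial state~\cite[Section~3]{fritz}. He left open whether the second and third of these problems are semi-decidable. He also asked about commutativity, about the null ideal in the rational algebra $\Q[H]$ with the same presentation, and about an analogue of the Adian--Rabin theorem.

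Since then, Paddock and Slofstra~\cite{ps} have pointed out that being nonzero and having a tracial state are $\Pi^0_1$-complete, and have separated these two properties. The work closest to ours is by van Dobben de Bruyn and Slofstra~\cite{ds}. They prove Adian--Rabin theorems for solution groups and for quantum automorphism groups of graphs, both of which give rise to free hypergraph C*-algebras. In particular, they show that commutativity and finite-dimensionality are $\Sigma^0_1$-hard. All of these lower bounds are at the level of the halting problem. One level higher, Mousavi, Nezhadi and Yuen~\cite{mny} have shown that it is $\Pi^0_2$-complete whether a nonlocal game has quantum value one. Eagle, Goldbring, McNicholl and Miller~\cite{egmm} have shown that nuclearity is $\Pi^0_2$-hard for computably enumerable presentations, which need not be finite.

In this paper, we determine exactly which hereditary properties of $C^*(H)$ remain at the level of the halting problem. Call the algebras
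\[
	\C^n\quad(n\ge0)\qquad\text{and}\qquad T_k:=C^*(\Z_2^{*k})\quad(k\geq 0)
\]
\emph{elementary}. Our main result, Theorem~\ref{main}, says the following.
\begin{quote}\itshape
Let $P$ be a property which passes to C*-subalgebras, and which holds for some but not all free hypergraph C*-algebras. If it holds for a non-elementary one, then deciding whether $C^*(H)$ has $P$ is $\Pi^0_2$-hard. Otherwise this problem is $\Sigma^0_1$-complete.
\end{quote}
The lower bound is optimal, since residual finite-dimensionality turns out to be $\Pi^0_2$-complete (Theorem~\ref{rfd}). So is the property that all irreducible representations have dimension at most two, whereas commutativity is $\Sigma^0_1$-complete. Nuclearity, exactness, stable finiteness and simplicity are $\Pi^0_2$-hard (Corollary~\ref{others}). We also obtain independence from ZFC which survives the addition of all true $\Sigma^0_2$ sentences as axioms (Corollary~\ref{zfc}).

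The lower bounds come from Theorem~\ref{gap}. It encodes a $\Pi^0_2$ sentence in a hypergraph whose algebra is $T\oplus\C$, or alternatively $M_3$, if the sentence is true. Counterexamples to the sentence produce infinite-dimensional representations which are arbitrarily small perturbations of representations of~\eqref{twoedges}. We do arithmetic with these perturbations, in the spirit of von Staudt's constructions and Mn\"ev's universality theorem~\cite{mnev}. The main difficulty is to exclude all representations which are not such perturbations, and this is done in Lemma~\ref{link}. Apart from standard facts, the only input to Theorem~\ref{gap} is the Diophantine representation of computably enumerable sets.

\subsubsection*{Conventions}
All C*-algebras have a unit, and the zero algebra is allowed. Representations and free products are unital. Embeddings and subalgebras need \emph{not} preserve the unit. Every vertex of a hypergraph lies in an edge. We write $M_n=M_n(\C)$, $\N=\{1,2,\ldots\}$, and $p\perp q$ for $pq=0$. A set is $\Sigma^0_1$ if it is semi-decidable, $\Pi^0_1$ if its complement is, and $\Pi^0_2$ if membership has the form $\forall i\,\exists j\,R$ with $R$ decidable. Complements of $\Pi^0_2$ sets are $\Sigma^0_2$. Hardness refers to computable many-one reductions.

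\section{Small free hypergraph C*-algebras}

\subsection{Presentations and frames}

As in~\cite[Section~2]{fritz}, it is convenient to allow a few more relations between projections. The relation $p\perp q$ is expressed by an edge $\{p,q,z\}$ with a new vertex $z$. An equation between two sums of mutually orthogonal projections is expressed by completing both sums to edges with the same new vertex. For $q_1\perp q_2$, the relation $p\le q_1+q_2$ says that $p$ is orthogonal to the vertex completing $q_1,q_2$. Each new vertex is determined by the old ones. So a finite presentation using edges and these relations defines a free hypergraph C*-algebra, and we can compute a hypergraph for it. By a \emph{presentation} we always mean one of this kind.

The disjoint union of two hypergraphs gives the free product. To get the direct sum, add an edge $\{z,z'\}$ of two new vertices, adjoin $z$ to all edges of the first hypergraph, and adjoin $z'$ to all edges of the second.

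\begin{defn}
A \emph{frame} is a quadruple of projections $F=(a_0,a_1,b_0,b_1)$ with
\[
	a_0\perp a_1,\qquad b_0\perp b_1,\qquad a_0+a_1=b_0+b_1.
\]
Its \emph{support} is $p=a_0+a_1$, and we put $a=a_0-a_1$ and $b=b_0-b_1$. Two frames $F,F'$ are \emph{compatible} if $a_\eps\perp a'_{1-\eps}$ and $b_\eps\perp b'_{1-\eps}$ for $\eps=0,1$.
\end{defn}

The universal C*-algebra of a frame is $T\oplus\C$. Compatible frames satisfy
\begin{equation}\label{compat}
	ap'=pa',\qquad bp'=pb'.
\end{equation}
In particular, compatible frames with equal supports are equal. For pairwise compatible frames $F_i$ on a Hilbert space, the self-adjoint unitaries $\alpha=1-2\bigvee_i a_1^i$ and $\beta=1-2\bigvee_i b_1^i$ satisfy
\begin{equation}\label{global}
	a^i=\alpha p_i=p_i\alpha,\qquad b^i=\beta p_i=p_i\beta.
\end{equation}
The operator $\gamma=\alpha\beta+\beta\alpha$ then commutes with $\alpha$, $\beta$ and every $p_i$.

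Let $e_0,e_1$ be the standard basis of $\C^2$, put $e_\pm=(e_0\pm e_1)/\sqrt2$, and let $E_0,E_1,E_\pm$ be the corresponding projections. For a projection $q$ on $\K$, the \emph{standard frame over $q$} is
\[
	(E_0\otimes q,\ E_1\otimes q,\ E_+\otimes q,\ E_-\otimes q)
\]
on $\C^2\otimes\K$. Any two standard frames on this space are compatible.

\subsection{The algebra of \texorpdfstring{$3\times3$}{3 by 3} matrices}

Take the $37$ lines in $\R^3$ spanned by
\[
	(1,0,0),\quad(1,1,0),\quad(1,1,1),\quad(2,1,1),\quad(2,1,0)
\]
and their images under signed permutations of the coordinates. This configuration goes back to Conway and Kochen~\cite{peres}. Let $\CK$ be given by one projection $[v]$ for each line $\R v$, where orthogonal lines give orthogonal projections and orthogonal triples sum to $1$. Rigidity of Conway--Kochen configurations has been established by Trandafir and Cabello~\cite{tc}. We need a version for projections on an arbitrary Hilbert space, and prove it directly.

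\begin{prop}\label{m3}
$C^*(\CK)\cong M_3$, with $[v]$ corresponding to the projection onto $\C v$.
\end{prop}

\begin{proof}
The projections onto the lines generate $M_3$. So it is enough to show that every representation is a multiple of this standard one. For $\{i,j,k\}=\{1,2,3\}$, write $P_i=[e_i]$, $B_k^\pm=[e_i\pm e_j]$ and $s_k=B_k^+-B_k^-$. For $c\in\{\pm1\}^3$, put
\[
	B_{k,c}=[c_ie_i-c_je_j],\qquad D_{k,c}=[c-3c_ke_k]=1-[c]-B_{k,c}.
\]
Suppose that $c_1c_2=-c_1'c_2'$. Then $L=[(-2c_1,c_2,0)]$ and $L'=[(c_1',-2c_2',0)]$ sum to $1-P_3$, and $D_{1,c}\perp L'$ and $D_{2,c'}\perp L$. Hence
\begin{equation}\label{ck1}
	D_{1,c}(1-P_3)D_{2,c'}=0.
\end{equation}
Since $[c]\perp B_{l,c}$ for all $l$, this gives
\begin{equation}\label{ck2}
	B_{l,c}(1-B_{1,c})(1-P_3)(1-B_{2,c'})B_{l',c'}=0.
\end{equation}
For $l=l'=3$, these equations say that for all signs $\eps,\delta,\delta'$,
\[
	B_3^\eps\,(P_1+P_2-\delta P_2s_1P_2-\delta'P_1s_2P_1)\,B_3^{-\eps}=0.
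\]
So $P_1s_2P_1$ commutes with $s_3$.

For $k=2,3$, let $N_k=\{\psi\in\ran P_1: s_k\psi\in\ran P_1\}$. Then $s_kN_k=N_k$, and therefore
\[
	N_2\subseteq\ran(P_1s_2P_1)\subseteq N_3.
\]
By symmetry $N_2=N_3$. This subspace is invariant under all $P_i$ and $B_k^\pm$, and $P_3$ and $B_1^\pm$ vanish on it. Apply~\eqref{ck2} with $l=2$, $l'=3$ and $c=(-c_1',c_2',c_3')$. As $c'$ varies, we find that all four products $B_2^\delta B_3^\eps$ vanish on $N_3$. Their sum is the identity there, so $N_3=0$ and $P_1s_2P_1=0$. By symmetry, all $P_is_kP_i$ are zero.

Thus $s_k$ interchanges $\ran P_i$ and $\ran P_j$ unitarily. We can therefore write the Hilbert space as $\C^3\otimes\W$ such that the $P_i$, $s_2$ and $s_3$ are standard, and $s_1=e_{23}\otimes u+e_{32}\otimes u^*$ for a unitary $u$. A vector annihilated by all three $B_{k,c}$ has the form $c\otimes h$ with $uh=h$. Hence all $[c]$ vanish on $\C^3\otimes\ker(u-1)^\perp$. On this subspace, compressing~\eqref{ck1} by $P_1$ gives $P_1/2=0$. So $u=1$.

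Now each $[c]$ is at most its standard value, and so each $D_{k,c}$ is at least its standard value. It follows that $L$ and $L'$ are at most their standard values, with equality since $L+L'=1-P_3$. By symmetry, all lines of type $(2,1,0)$ have their standard values. Each $D_{k,c}$ is orthogonal to two such lines. Hence it is standard too, and then so is $[c]$.
\end{proof}

\begin{ex}\label{infinite}
Take two copies of $\CK$ and impose $P_1'=P_1+P_2$. This can be realized on an infinite-dimensional Hilbert space, so the resulting algebra $B_\infty$ is nonzero. Its Murray--von Neumann classes satisfy $[1]=3[P_1']=6[P_1]=2[1]$. So $B_\infty$ is not stably finite, and has neither a tracial state nor a finite-dimensional representation. The first nonzero example without a tracial state is due to Paddock and Slofstra~\cite{ps}.
\end{ex}

\subsection{Elementary and non-elementary algebras}

\begin{rem}\label{kempe}
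Suppose that idempotents in $M_2$ satisfy the edge relations of $H$. Taking traces shows that an edge containing an idempotent $q$ of rank one consists of $q$, $1-q$ and zeros. So we may replace each pair $\{q,1-q\}$ which occurs by any other such pair, independently of the remaining pairs. This is an analogue of the Kempe changes of graph colouring. In particular, every two-dimensional representation of $C^*(H)$ can be deformed continuously to one with commutative image.
\end{rem}

\begin{lem}\label{three}
The following are equivalent for a hypergraph $H$:
\begin{enumerate}
\item $C^*(H)$ is zero or isomorphic to some $T_k$;
\item $C^*(H)$ does not contain three nonzero mutually orthogonal projections;
\item every edge has at most two vertices $v$ with $p_v\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $T_k$ faithfully and with infinite multiplicity on a separable space. Its $k$ generating projections are then unitarily conjugate. The unitary group is connected, so there is a pointwise norm-continuous path from this representation to one in which the generators coincide. The image of the latter has dimension at most two, and a nonzero projection cannot become zero along the path. Hence (1) implies (2), which clearly implies (3).

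Given (3), delete the vertices with $p_v=0$. The remaining relations have the form $p+q=1$, $p=1$ or $0=1$. Each connected component contributes a free factor $\C^2$, $\C$ or $0$.
\end{proof}

\begin{prop}\label{minimal}
Every non-elementary free hypergraph C*-algebra $A$ contains $T\oplus\C$ or $M_3$.
\end{prop}

\begin{proof}
Assume that $A$ does not contain $T\oplus\C$. Let $e\perp f$ be projections with $e+f\ne1$, and let $x\in fAe$. We claim that $\spec|x|$ contains no interval. To see this, put $u=\exp(\lambda(x-x^*))$ and $q=ueu^*\le e+f$. Then $eqe=\cos^2(\lambda|x|)$ in $eAe$. If $\spec|x|$ contained an interval, then $eqe$ would have spectrum $[0,1]$ for large $\lambda$. By the description of $T$ as the $M_2$-valued continuous functions on $[0,1]$ that are diagonal at the endpoints~\cite{rs}, the projections $e$, $q$ and $e+f$ would generate a copy of $T$. Adjoining $1-e-f$ would give $T\oplus\C$. This proves the claim.

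If $x\neq0$, we can thus cut its polar decomposition at a gap of $\spec|x|$. We obtain:
\begin{equation}\label{partial}
	\text{if $e\perp f$, $e+f\ne1$ and $fAe\ne0$, then $fAe$ contains a nonzero partial isometry.}
\end{equation}

By Lemma~\ref{three}, $1$ is a sum of three nonzero projections. If they are not all central, then two of them satisfy the hypotheses of~\eqref{partial}. If they are, then one of the three direct summands is noncommutative and generated by projections. In that case we use a noncentral projection in this summand and its complement in the summand. After shrinking $e$ and $f$, we have $e=v^*v\neq0$ and $f=vv^*$ for some $v$, and $g=1-e-f\ne0$.

If $gAe\ne0$, then~\eqref{partial} gives a nonzero subprojection of $e$ which is equivalent to subprojections of both $f$ and $g$. Hence $M_3\subseteq A$.

Otherwise also $gAf=0$. So $e+f$ is central, and it cuts out a direct summand $M_2(eAe)$. Every positive $y\in eAe$ equals $|vy|$, and therefore has totally disconnected spectrum. Thus $eAe$ is generated by projections. If it is noncommutative, then~\eqref{partial} gives $M_2\subseteq eAe$, and so $M_3\subseteq M_4\subseteq A$. If it is commutative, then $A$ has a two-dimensional representation sending $e+f$ to $1$. Deform it as in Remark~\ref{kempe}. The image of $e+f$ remains $1$, and we arrive at a representation of $M_2(eAe)$ with commutative image. This is impossible.
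\end{proof}

\section{Encoding operator equations in hypergraphs}

\subsection{Linking two frames}

We first construct a gadget which forces two frames to be close. It has to allow small perturbations, and it has to collapse completely when the two frames agree.

\begin{lem}\label{link}
There is a presentation, called a \emph{link}, whose relations do not involve the unit and whose generators include two compatible frames $F$ and $F'$, with the following properties.
\begin{enumerate}
\item\label{close} In every representation, $pp'p\ge p/4$ and $p'pp'\ge p'/4$. Hence $\|p-p'\|<1$.
\item\label{angle} In every representation, $ab+ba=a'b'+b'a'$.
\item\label{collapse} Every frame on a Hilbert space extends to exactly one representation in which it is the value of both $F$ and $F'$. In this representation, each generator equals a fixed member of $F$.
\item\label{flex} If $q,q'$ are projections on a separable space $\K$ with $\|q-q'\|\le1/5$, then the standard frames over $q$ and $q'$ extend to a representation on $\C^2\otimes(\K\oplus\K')$ for some separable $\K'$.
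\end{enumerate}
\end{lem}

\begin{proof}
Let $m=80$, and let $D\subseteq\{\pm1\}^m$ consist of the vectors with an even number of negative entries. Put
\[
	X=D\times D\subseteq\R^{2m},\qquad U=\{(x+y)/2 : x,y\in X,\ x\perp y\}.
\]
We refer to the first and the last $m$ coordinates as the two \emph{halves}. The generators are $a_\eps(x)$ for $x\in X$ and $b_\eps(u)$ for $u\in U$, where $\eps=0,1$. The relations say that
\[
	F(x,y)=\Bigl(a_0(x),\ a_1(y),\ b_0\bigl(\tfrac{x+y}2\bigr),\ b_1\bigl(\tfrac{x-y}2\bigr)\Bigr)
\]
is a frame whenever $x\perp y$, and that $b_0(u)\perp b_1(u')$ whenever $u\perp u'$.

For $v\in D$, let
\[
	F_v=\bigl(a_0(v,v),\ a_1(v,-v),\ b_0(v,0),\ b_1(0,v)\bigr),
\]
with support $p_v$. These frames are pairwise compatible. Call $v,v'\in D$ \emph{adjacent} if they differ in exactly two coordinates. We take $F=F_{v_0}$ and $F'=F_{v_1}$ for a fixed adjacent pair.

\smallskip\noindent\emph{The functions $a_\eps$ are polynomials of degree at most two.}
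We use the finite-difference argument familiar from the Darmois--Skitovich theorem~\cite{klr}. Fix $x\in X$ and three disjoint pairs of coordinates $I_1,I_2,I_3$, each within a half. Obtain $y\in X$ from $x$ by changing $m/2$ signs in each half, among them one in $I_1$, none in $I_2$ and both in $I_3$. For $E\subseteq\{1,2,3\}$, let $x_E$ be $x$ with the signs changed on $I_i$ for all $i\in E$. Let $y_E$ be $y$ with the signs changed on $I_i$ for all $i\in E\setminus\{1\}$. Then $x_E\perp y_E$, and so
\[
	a_0(x_E)=b_0\bigl(\tfrac{x_E+y_E}2\bigr)+b_1\bigl(\tfrac{x_E-y_E}2\bigr)-a_1(y_E).
\]
The three terms on the right do not depend on whether $3\in E$, $2\in E$ and $1\in E$, respectively. Hence $\sum_E(-1)^{|E|}a_0(x_E)=0$.

Expand $a_0$ in the characters of the group $X$. Each character is a monomial $\prod_{i\in I}x_i$, where $I$ has at most $m/2$ elements in each half. If $|I|\ge3$, we can choose the pairs so that each has exactly one element in $I$. The above alternating sum multiplies this character by $8$, so its coefficient is zero. The same holds for $a_1$, because the presentation has the symmetry
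\begin{equation}\label{swap}
	a_0(x)\leftrightarrow a_1(x),\qquad b_0(u)\mapsto b_0(u),\qquad b_1(u)\mapsto b_1(-u).
\end{equation}

\smallskip\noindent\emph{Proof of (\ref{close}).}
Let $x=(1,\ldots,1)$, and let $x'$ differ from $x$ in the first two coordinates of each half. It is enough to prove
\begin{equation}\label{quarter}
	a_0(x)a_0(x')a_0(x)\ge a_0(x)/4.
\end{equation}
Indeed, $pp'p=a_0a_0'a_0+a_1a_1'a_1$, and each required inequality follows from~\eqref{quarter} by applying~\eqref{swap}, multiplying coordinatewise by an element of $X$, and permuting coordinates within the halves.

Take a unit vector $\psi\in\ran a_0(x)$, and put $f_\eps(z)=\langle a_\eps(z)\psi,\psi\rangle$ and $g_\eps(u)=\langle b_\eps(u)\psi,\psi\rangle$. These functions take values in $[0,1]$, and for $z\perp y$,
\begin{equation}\label{scalar}
	f_0(z)+f_1(y)=g_0\bigl(\tfrac{z+y}2\bigr)+g_1\bigl(\tfrac{z-y}2\bigr).
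\end{equation}
This equation holds separately for their even and odd parts with respect to $z\mapsto-z$. We bound the two corresponding parts of $f_0(x)-f_0(x')$.

The odd part of $f_\eps$ is a linear form $\ell_\eps$ on $\R^{2m}$. Adding and subtracting the odd parts of~\eqref{scalar} for $(z,y)$ and $(y,z)$ gives $g_0^\odd=\ell_0+\ell_1$ and $g_1^\odd=\ell_0-\ell_1$ on $U$. Let $d=(x-x')/2$, so that $|d|^2=4$. Choose $r,r'\in\{0,\pm1\}^{2m}$ with $\langle r,r'\rangle=-4$ and with a common support, which is disjoint from that of $d$ and has $m/2-2$ elements in each half. Every vector in $\{0,\pm1\}^{2m}$ with $m/2$ nonzero entries in each half lies in $U$. So for either sign, $d\pm r$ and $d\pm r'$ are orthogonal elements of $U$. As $g_\eps\ge 2g_\eps^\odd$, we get
\[
	1\ge g_0(d\pm r)+g_1(d\pm r')\ge 2(\ell_0+\ell_1)(d\pm r)+2(\ell_0-\ell_1)(d\pm r').
\]
Averaging over the sign gives $1\ge4\ell_0(d)$, that is,
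\begin{equation}\label{oddbound}
	\ell_0(x)-\ell_0(x')\le 1/2.
\end{equation}

The even part of the right-hand side of~\eqref{scalar} is symmetric in $z$ and $y$. So $f_0^\ev-f_1^\ev$ takes equal values at orthogonal vectors. The vector with first half $1$ and second half $-1$ is orthogonal to both $x$ and $x'$, and therefore
\[
	f_0^\ev(x)-f_0^\ev(x')=f_1^\ev(x)-f_1^\ev(x').
\]
Average the function $w\mapsto f_1^\ev(w,w)$ on $D$ over the permutations of coordinates which preserve $\{1,2\}$. The result has the form
\[
	h(s,t)=\kappa_0+\kappa_1s^2+\kappa_2st+\kappa_3t^2,\qquad s=w_1+w_2,\quad t=w_3+\cdots+w_m,
\]
and takes values in $[0,1]$ on $D$. It vanishes when $s+t=0$, because then $a_1(\pm(w,w))\perp a_0(x)$. The points $(0,0)$, $(2,-2)$, $(-2,6)$ and $(0,m-4)$ all come from elements of $D$. The first two give $\kappa_0=0$ and $\kappa_2=\kappa_1+\kappa_3$. The third then gives $\kappa_2\le4\kappa_3$, and the fourth gives $\kappa_3\le(m-4)^{-2}$. Thus
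\[
	f_1^\ev(x)-f_1^\ev(x')=h(2,m-2)-h(-2,m-2)=4\kappa_2(m-2)\le\frac{16(m-2)}{(m-4)^2}<\frac14 .
\]
Together with~\eqref{oddbound} and $f_0(x)=1$, this yields $f_0(x')\ge1/4$ and proves~\eqref{quarter}. By symmetry, (\ref{close}) holds for every adjacent pair.

\smallskip\noindent\emph{Proof of (\ref{angle}).}
Every adjacent pair $v,v'$ lies in a triangle $v,v',o$ of mutually adjacent vectors. Now write $s=(v+v')/2$ and $d=(v-v')/2$, so that $d$ is orthogonal to $s$ and to $o$. Put $\eta_0=(d,d)$ and $\eta_1=(d,-d)$. For a signed permutation matrix $g=(g_{ij})_{i,j=0,1}$, consider the frame
\[
	F^g=F\bigl((s,s)+g_{00}\eta_0+g_{10}\eta_1,\ \ (s,-s)+g_{01}\eta_0+g_{11}\eta_1\bigr)
\]
with support $p^g$. All $F^g$ are compatible with $F_o$, and $F^1=F_v$ and $F^{-1}=F_{v'}$. Let $\sigma=E_0-E_1$ and $\tau=E_+-E_-$. Then $F^{g\sigma}$ shares its $a_0$ with $F^g$ and its $a_1$ with $F^{-g}$. Likewise, $F^{g\tau}$ shares its $b_0$ with $F^g$ and its $b_1$ with $F^{-g}$. By~\eqref{compat}, the operators $Z_g=(p^g-p^{-g})p_o$ therefore satisfy
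\[
	Z_{g\sigma}=Z_ga^o,\qquad Z_{g\tau}=Z_gb^o,\qquad Z_{-g}=-Z_g.
\]
Since $\sigma\tau=-\tau\sigma$, we get
\begin{equation}\label{anti}
	Z_1(a^ob^o+b^oa^o)=0.
\end{equation}
With $\gamma$ formed from the family $(F_v)_{v\in D}$ as in~\eqref{global}, this reads $(p_v-p_{v'})p_o\gamma=0$. Multiply by $1-p_{v'}$ on the left and by $p_v$ on the right. As $p_vp_op_v$ is invertible on $\ran p_v$, we obtain $p_v\gamma=p_{v'}p_v\gamma$. Interchanging $v$ and $v'$ and taking adjoints shows that $p_v\gamma=p_{v'}\gamma$, which is (\ref{angle}).

\smallskip\noindent\emph{Proof of (\ref{collapse}).}
The assignment $a_\eps(x)=a_\eps$, $b_\eps(u)=b_\eps$ satisfies all relations. For uniqueness, consider a triangle as above. By~\eqref{compat}, every $p_oZ_g$ commutes with $b^o$. Using this for $g=1$ and $g=\sigma$ gives $p_oZ_1(a^ob^o-b^oa^o)=0$. Combined with~\eqref{anti}, this shows that $p_oZ_1=0$, that is,
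\[
	p_op_vp_o=p_op_{v'}p_o.
\]
So $p_v=p_o$ implies $p_o\le p_{v'}$, and then $p_o=p_{v'}$ by (\ref{close}). Any two adjacent pairs are joined by a chain of triangles in which consecutive triangles share a side. Hence if $F=F'$, then all $p_v$ equal $p$, and so all $F_v$ equal $F$.

For any $v,w\in D$, there is $o\in D$ orthogonal to $v-w$. Indeed, the support of $v-w$ has even size, and we let $o$ agree with $v$ on exactly half of it. The parity of $o$ can be corrected outside the support, and it is automatically even if the support is everything, since $m/2$ is even.

The frame $F((v,w),(v,-w))$ has support $b_0(v,0)+b_1(0,w)=p$. With $o$ as above, its first two members are orthogonal to $a_1(o,-o)=a_1$ and to $a_0(o,o)=a_0$, respectively. So they equal $a_0$ and $a_1$. This shows that $a_\eps(x)=a_\eps$ for all $x$, and hence that every $F(x,y)$ has support $p$. Finally, both halves of any $u\in U$ have the form $(v-w)/2$. So $u$ is orthogonal to $(0,o)$ and $(o',0)$ for suitable $o,o'\in D$. This gives $b_\eps(u)\le b_\eps$. Equality follows because $b_\eps(u)$ belongs to a frame with support $p$.

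\smallskip\noindent\emph{Proof of (\ref{flex}).}
Let $\W=\ran q$ with inclusion $V:\W\to\K$. Put $G=(V^*q'V)^{1/2}$ and $V'=q'VG^{-1}$. Then $V'$ is an isometry onto $\ran q'$, and $V^*V'=G\ge24/25$. So $\theta=(1-G)/4$ satisfies $0\le m\theta\le1$. For $v\in D$, define the isometry
\[
	V_v=(1-m\theta)^{1/2}\oplus\bigl(v\otimes\theta^{1/2}\bigr):\W\to(\C\oplus\C^m)\otimes\W.
\]
We have $V_{v_0}^*V_{v_1}=1-4\theta=G$. We may therefore embed $(\C\oplus\C^m)\otimes\W$ isometrically in some $\K\oplus\K'$ such that $V_{v_0}=V$ and $V_{v_1}=V'$.

Identify $\C^2\otimes\C^m$ with $\C^{2m}$ by $e_+\otimes v\mapsto(v,0)$ and $e_-\otimes v\mapsto(0,v)$. For $\xi\in\R^2$ and $z\in\R^{2m}$, put
\[
	J(\xi,z)=\bigl(\xi\otimes(1-m\theta)^{1/2}\bigr)\oplus\bigl(z\otimes\theta^{1/2}\bigr).
\]
This is linear in $(\xi,z)$, and $J(\xi,z)^*J(\xi',z')=\langle\xi,\xi'\rangle(1-m\theta)+\langle z,z'\rangle\theta$. Let $a_\eps(x)$, $b_0(u)$ and $b_1(u)$ be the range projections of the isometries $J(e_\eps,x/\sqrt2)$, $J(e_+,u)$ and $J(e_-,u)$. These two properties of $J$ give all the relations, and $F_v$ is the standard frame over $V_vV_v^*$.
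\end{proof}

\subsection{Two basic equations}

A \emph{basic system} is a finite list of equations
\begin{equation}\label{basic}
	x_k=4x_j\qquad\text{or}\qquad x_k=x_j\circ x_l:=x_j+x_l+x_jx_l
\end{equation}
in variables $x_1,\ldots,x_n$. A \emph{solution} is a tuple of positive elements of a C*-algebra which satisfies them. The second equation says that $1+x_k=(1+x_j)(1+x_l)$.

\begin{prop}\label{encode}
From a basic system one can compute a hypergraph $H$, together with a frame $F_0$ of vertices and a solution $(x_i)$ in $p_0C^*(H)p_0$, with the following properties.
\begin{enumerate}
\item\label{zero} The quotient of $C^*(H)$ by the ideal generated by the $x_i$ is the universal C*-algebra $T\oplus\C$ of the frame $F_0$.
\item\label{small} Let $(\hat x_i)$ be a solution on a separable Hilbert space $\W$ with $\|\hat x_i\|\le1/25$. Then $C^*(H)$ has a representation on $\C^2\otimes\K$, with $\K\supseteq\W\oplus\W$ separable, in which $F_0$ is the standard frame over the projection onto the first summand $\W$, and $x_i$ acts on $\C^2\otimes\W$ as $1\otimes\hat x_i$.
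\end{enumerate}
\end{prop}

\begin{proof}
Take a frame $F_0$, a frame $F_i$ for each variable, and a further frame for each occurrence of a variable in an equation. Require all these frames to be pairwise compatible. Join each $F_i$ with $i\neq0$ to $F_0$ by its own link. By Lemma~\ref{link}(\ref{close}), we can define
\[
	x_i=(p_0p_ip_0)^{-1}-p_0\ \geq\ 0
\]
for all of these frames, with the inverse taken in $p_0C^*(H)p_0$.

For four frames, the gadget $G(i,j,k,l)$ consists of two new projections $r_0\perp r_1$ with
\[
	r_0+r_1=a_0^j+a_1^k,\qquad r_0\perp b_1^i,\qquad r_1\perp b_0^l.
\]
We add the following gadgets. In (b) and (c), the indices refer to the frames of the occurrences.
\begin{enumerate}
\item[(a)] $G(0,i,j,0)$, whenever $j$ is an occurrence of the variable $i$.
\item[(b)] $G(0,j,k,k)$, $G(0,l,k,k)$ and $G(j,k,0,l)$, for each equation $x_k=x_j\circ x_l$.
\item[(c)] $G(k,k,0,0)$ together with the relation $a_0^j\le b_0^0+r_1$, for each equation $x_k=4x_j$.
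\end{enumerate}
This completes the presentation.

We first examine the gadgets for standard frames over projections $q_i$. Writing $R=a_0^j+a_1^k$, the gadget $G(i,j,k,l)$ implies
\begin{equation}\label{gadget}
	b_1^iRb_0^l=0.
\end{equation}
Since $E_-E_0E_+=-E_-E_1E_+\ne0$, this is equivalent to
\begin{equation}\label{triple}
	q_iq_jq_l=q_iq_kq_l.
\end{equation}
Conversely, if~\eqref{gadget} holds, then we can satisfy the gadget by letting $r_0$ be the range projection of $Rb_0^l$. With this choice, $\ran r_1=\ran R\cap\ker b_0^l$.

The additional relation in (c) implies
\begin{equation}\label{double}
	(1-b_0^0)\ran a_0^j\subseteq\ran(a_0^k+a_1^0),
\end{equation}
and for the above choice of $r_1$ it is equivalent to~\eqref{double}. If $\|q_i-q_0\|<1$, then $\ran q_i$ is the graph of a bounded operator $t_i:\ran q_0\to\ker q_0$, and $x_i=1\otimes t_i^*t_i$. For $h\in\ran q_0$, we have
\[
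	(1-b_0^0)\bigl(e_0\otimes(h+t_jh)\bigr)=e_0\otimes(h/2+t_jh)-e_1\otimes h/2 .
\]
So~\eqref{double} says exactly that $t_k=2t_j$.

We now show that the $x_i$ form a solution. Take a faithful representation of $C^*(H)$, and form $\alpha,\beta,\gamma$ from the family $(F_i)$ as in~\eqref{global}. By Lemma~\ref{link}(\ref{angle}), $\gamma p_i=\gamma p_0$. So all $p_i$ agree on $(\ker\gamma)^\perp$, and all $x_i$ vanish there. On $\ker\gamma$, the unitaries $\alpha$ and $\beta$ anticommute. Hence this space has the form $\C^2\otimes\K$, with all $F_i$ standard. Conditions~\eqref{gadget} and~\eqref{double} involve only the frames $F_i$, so they restrict to $\ker\gamma$. There (a) gives $x_i=x_j$ and (c) gives $x_k=4x_j$. By~\eqref{triple}, the gadgets in (b) give
\[
	q_0q_kq_0=(q_0q_jq_k)(q_kq_lq_0)=q_0q_jq_0q_lq_0.
\]
Taking inverses and adjoints yields $x_k=x_j\circ x_l$.

For (\ref{zero}), note that $x_i=0$ means $p_0\le p_i$. By Lemma~\ref{link}(\ref{close}) and compatibility, this is equivalent to $F_i=F_0$. If it holds for all variables, then it also holds for all occurrences. The links then have exactly one solution by Lemma~\ref{link}(\ref{collapse}). Every gadget has the unique solution $r_\eps=b_\eps^0$, which also satisfies the additional relation in (c). No condition on $F_0$ remains.

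For (\ref{small}), we choose operators $t_i:\W\to\W^3$ with $t_i^*t_i=\hat x_i$, let $q_i$ project onto the graph of $t_i$ in $\W\oplus\W^3$, and use the standard frames. Put $t_0=0$. For the three occurrences in an equation $x_k=x_j\circ x_l$, the operators $\hat x_j$ and $\hat x_l$ commute, and we take
\[
	t_j=(\hat x_j^{1/2},0,0),\qquad t_l=(0,\hat x_l^{1/2},0),\qquad t_k=\bigl(\hat x_j^{1/2},\hat x_l^{1/2},(\hat x_j\hat x_l)^{1/2}\bigr).
\]
In all other cases take $t_i=(\hat x_i^{1/2},0,0)$. Then (a) and (c) can be satisfied. For (b), let $S_ih=h+t_ih$, so that $q_i=S_i(1+\hat x_i)^{-1}S_i^*$. From $S_j^*S_k=1+\hat x_j$ we get $q_jS_k=S_j$, and hence $q_0q_jq_k=q_0q_k$. The same holds with $l$ in place of $j$. Moreover,
\[
	S_j^*q_kS_l=(1+\hat x_j)(1+\hat x_k)^{-1}(1+\hat x_l)=1=S_j^*q_0S_l,
\]
so that $q_jq_kq_l=q_jq_0q_l$.

Finally, $\|q_i-q_0\|\le\|t_i\|\le1/5$. Apply Lemma~\ref{link}(\ref{flex}) to each link, using a separate new summand for each, and extend all generators by zero to the other summands. This preserves the relations, because none of them involves the unit.
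\end{proof}

\subsection{Polynomial inequalities}

A \emph{polynomial system} in positive variables $y_1,\ldots,y_n$ consists of finitely many commutation relations $y_iy_j=y_jy_i$ and inequalities $f(y)\ge0$. Each $f$ is an integer polynomial without constant term, all of whose variables are required to commute. An equation counts as two inequalities.

\begin{lem}\label{poly}
From a polynomial system one can compute a basic system with additional variables, such that forgetting these is a bijection between the solutions of the two systems in any C*-algebra. The additional variables are bounded in norm by a fixed polynomial without constant term in $\max_i\|y_i\|$.
\end{lem}

\begin{proof}
The equation $x=4x$ defines $0$, and the pair $u=4x$, $u=4y$ expresses $x=y$. A positive $w$ with $w=x\circ y$ exists if and only if $x$ and $y$ commute. The equations
\[
	y=x\circ(4z),\qquad r=4(x\circ z)
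\]
can be solved for $z$ and $r$ if and only if $x$ and $y$ commute and $x\le y$. The solution is unique, namely $4z=(y-x)(1+x)^{-1}$ and $r=3x+y$.

For arbitrary commuting $x,y$, put $w=x\circ y\ge x+y$. Using the previous operation three times, we can write down the equation
\[
	3x+(3y+w)=3s+w,
\]
whose unique solution is $s=x+y$. Then $s+s'=w$ defines the product $s'=xy$. So we can define every polynomial in commuting variables which has nonnegative integer coefficients and no constant term. Writing $f=f_+-f_-$ with two such polynomials, we express $f\ge0$ as $f_+=f_-+z$ with a new variable $z$. In each step, the new variables are uniquely determined and obey a bound of the stated kind.
\end{proof}

\section{Undecidable properties and the arithmetical hierarchy}

We use two known facts for the upper bounds. Let $x$ be a polynomial in the $p_v$ with coefficients in $\Q(i)$, and let $r$ be rational. First, the condition $\|x\|<r$ in $C^*(H)$ is $\Sigma^0_1$, uniformly in $H$, $x$ and $r$~\cite{fnt}. In particular, so is $p_v=0$, since it is equivalent to $\|p_v\|<1$. Second, the existence of a finite-dimensional representation $\pi$ with $\|\pi(x)\|>r$ is $\Sigma^0_1$, by Tarski's decision procedure applied in each dimension.

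\subsection{Encoding a \texorpdfstring{$\Pi^0_2$}{Pi-2} sentence}

\begin{thm}\label{gap}
Let $A$ be $T\oplus\C$ or $M_3$. From a $\Pi^0_2$ sentence $\varphi$ and a hypergraph $H_0$ with $C^*(H_0)\ne0$, one can compute a hypergraph $H_\varphi$ such that $A$ is a quotient of $C^*(H_\varphi)$, and:
\begin{enumerate}
\item if $\varphi$ is true, then $C^*(H_\varphi)\cong A$;
\item if $\varphi$ is false, then $C^*(H_0)$ embeds into $C^*(H_\varphi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\varphi$ as $\forall i\,\exists j\,R(i,j)$, and let
\[
	S=\{n\in\N : n\text{ is odd, or }\forall i\le n\ \exists j\ R(i,j)\}.
\]
This set is computably enumerable. It equals $\N$ if $\varphi$ is true, and has infinite complement otherwise. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{davis}, we can compute an integer polynomial $f$ such that $n\in S$ if and only if $f(n,n_1,\ldots,n_k)=0$ for some $n_1,\ldots,n_k\in\N$.

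Let $\Omega=\{1/n:n\in\N\}^{k+1}$. Consider the following self-maps $\sigma$ of $[0,1]^{k+1}$: the identity, the constant map with value $(1,\ldots,1)$, and for each $i$ the map which replaces the coordinate $\omega_i$ by $\omega_i/(1+\omega_i)$. They preserve $\Omega$, and every nonempty set which they preserve contains $\Omega$.

For a real parameter $\lambda>0$, let $\mathcal S_\lambda$ be the following system, whose unknowns are operators between $0$ and $1$.
\begin{enumerate}
\item[(a)] There are tuples $v=(v_0,\ldots,v_k)$ and $w=(w_0,\ldots,w_k)$, all of whose entries commute.
\item[(b)] For each $\sigma$, there is a representation of $\CK$ which commutes with $v$. Its projection $P_1$ also commutes with $w$, and $P_1(w-\sigma(v))=0$. There are further such representations with the roles of $v$ and $w$ interchanged.
\item[(c)] With $N$ large enough to clear denominators,
\[
	(\lambda w_0\cdots w_k)^N\Bigl(f(w_0^{-1},\ldots,w_k^{-1})^2+(w_0^{-1}-\lambda^{-1})^2-1\Bigr)\ge0.
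\]
\item[(d)] There is a representation of $H_0$.
\end{enumerate}
We claim that $\mathcal S_\lambda$ has a solution on a nonzero Hilbert space if and only if $1/\lambda\in\N\setminus S$.

Suppose that there is a solution. By Proposition~\ref{m3}, each $P_1$ in the first part of (b) is a minimal projection in a unital copy of $M_3$ commuting with $v$. So the joint spectrum of $v$ on $\ran P_1$ is all of $\spec(v)$, and hence $\sigma(\spec(v))\subseteq\spec(w)$. Likewise $\sigma(\spec(w))\subseteq\spec(v)$. It follows that $\spec(w)=\spec(v)\supseteq\Omega$. Now (c) gives $|n-1/\lambda|\ge1$ for all $n\in S$. Since $S$ contains all odd numbers, $1/\lambda$ is an even integer which is not in $S$.

Conversely, let $1/\lambda\in\N\setminus S$. Let $v$ and $w$ act on $\W=\ell^2(\Omega\times\Omega)\otimes\ell^2(\N)$ by multiplication with the coordinates. Then (a) and (c) hold. In the joint eigenspace $v=\omega$, the subspace $w=\sigma(\omega)$ has infinite dimension and codimension. It is therefore the range of $P_1$ for a representation of $M_3$ on this eigenspace. Summing over $\omega$ gives the first part of (b), and the second part is symmetric. For (d) we take a \emph{faithful} representation of $C^*(H_0)$ on $\W$. This proves the claim.

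Projections in a common edge commute, and the denominators in (b) can be cleared. So $\mathcal S_\lambda$ can be written using commutation relations and inequalities $g(\lambda,u)\ge0$, where each $g$ is an integer polynomial in $\lambda$ and in commuting unknowns $u$. We now make $\lambda$ a variable. Take a positive variable $t$ which commutes with all others, and replace each unknown $u$ by a positive variable $y$ with $t-y\geq0$. Keep the commutation relations, and replace $g(\lambda,u)\ge0$ by $t^{1+\deg g}g(t,y/t)\ge0$. This is a polynomial system. Its solutions with $t$ equal to a scalar $\lambda>0$ are the solutions of $\mathcal S_\lambda$ multiplied by $\lambda$. Its only solution with $t=0$ is zero.

Apply Lemma~\ref{poly} and then Proposition~\ref{encode}. If $A=T\oplus\C$, let $H_\varphi$ be the resulting hypergraph. If $A=M_3$, also add a copy of $\CK$ and identify its frame $(P_1,P_2,B_3^+,B_3^-)$ with $F_0$. In both cases, $C^*(H_\varphi)$ contains a solution $(t,y)$ of the polynomial system. By Lemma~\ref{poly} and Proposition~\ref{encode}(\ref{zero}), its quotient by the ideal generated by $t$ is $A$.

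The element $t$ is central in the C*-algebra generated by $p_0$ and the solution. So each nonzero $\lambda\in\spec(t)$ is the value of $t$ in an irreducible representation of that algebra. The claim now gives
\begin{equation}\label{spectrum}
	\spec(t)\subseteq\{0\}\cup\{1/n:n\in\N\setminus S\}.
\end{equation}
If $\varphi$ is true, then $t=0$, and $C^*(H_\varphi)\cong A$.

If $\varphi$ is false, take $n\notin S$ and the above solution on $\W$ with $t=1/n$. For large enough $n$, all variables of the basic system have norm at most $1/25$, by Lemma~\ref{poly}. Proposition~\ref{encode}(\ref{small}) then provides a representation $\pi$. In it, $\ran p_0=\C^2\otimes\W$, the frame $F_0$ is standard, and $\ker p_0\cong\W$. So $\pi$ extends over the additional copy of $\CK$, if there is one.

By~\eqref{spectrum}, the spectral projection $z$ of $t$ at $1/n$ belongs to $C^*(H_\varphi)$, and it commutes with all variables $y$. The elements $nzy$ which correspond to the vertices of $H_0$ are projections satisfying the edge relations with unit $z$. They define a $*$-homomorphism $C^*(H_0)\to C^*(H_\varphi)$. Its composite with $\pi$ contains the faithful representation chosen in (d), so it is injective.
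\end{proof}

\subsection{Commutativity}

The algebra $A$ in Theorem~\ref{gap} cannot be replaced by a commutative one.

\begin{prop}\label{comm}
Commutativity of $C^*(H)$ is semi-decidable.
\end{prop}

\begin{proof}
Let $\Q[H]$ be the $\Q$-algebra generated by idempotents $p_v$ subject to the edge relations. Let $J$ be the ideal generated by the commutators $[p_v,p_w]$, so that $\Q[H]/J\cong\Q^n$ for some $n\ge0$. We claim that $J=J^2$ if $C^*(H)$ is commutative.

Otherwise $J/J^2$ is a nonzero $\Q^n$-bimodule, and hence a direct sum of one-dimensional ones. So there is an ideal $J'$ with $J^2\subseteq J'\subseteq J$ and $\dim J/J'=1$. The algebra $\Q[H]/J'$ is finite-dimensional and noncommutative, with radical $\Q\nu$ of dimension one. Lift the minimal idempotents of $\Q^n$ to orthogonal idempotents $f_1,\ldots,f_n$. Then $\nu=f_i\nu f_j$ for some $i,j$, and $i\ne j$ by noncommutativity. Thus $\Q[H]$ maps onto the upper triangular $2\times2$ matrices. As these do not commute, at least two different pairs $\{q,1-q\}$ of rank one occur among the images of the $p_v$. By Remark~\ref{kempe}, we can replace all pairs by self-adjoint ones such that two of them do not commute. So $C^*(H)$ is noncommutative, which proves the claim.

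If $J=J^2$, then each $[p_v,p_w]$ is a rational linear combination of terms $m_1c\,m_2c'm_3$, where the $m_i$ are monomials and $c,c'$ are commutators of generators. Such identities in $\Q[H]$ can be found by exhaustive search. Let $N\geq1$ bound the sum of the absolute values of the coefficients in each identity. Then $\delta=\max_{v,w}\|[p_v,p_w]\|$ satisfies $\delta\le N\delta^2$ in $C^*(H)$, so that $\delta=0$ if and only if $\delta<1/N$. We therefore search for the identities, and afterwards for a proof that $\delta<1/N$. Both searches terminate if and only if $C^*(H)$ is commutative.
\end{proof}

\subsection{Hereditary properties}

All properties are understood to be invariant under isomorphism. A property $P$ is \emph{hereditary} if it passes to C*-subalgebras, and \emph{nontrivial} if it holds for some but not all free hypergraph C*-algebras. More generally, $P$ is a \emph{Markov property} if there are free hypergraph C*-algebras $A_\pm$ such that $A_+$ has $P$, while $A_-$ embeds into no free hypergraph C*-algebra with $P$. The literal analogue of the Adian--Rabin theorem is easy.

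\begin{lem}\label{markov}
For every Markov property $P$, it is $\Sigma^0_1$-hard to decide whether $C^*(H)$ has $P$.
\end{lem}

\begin{proof}
Deciding whether $C^*(H)=0$ is $\Sigma^0_1$-complete~\cite{slofstra,fritz,ps}. The free hypergraph C*-algebra $A_+\oplus(C^*(H)*A_-)$ equals $A_+$ if $C^*(H)=0$. Otherwise it contains $A_-$, as one sees by mapping the free product to the tensor product.
\end{proof}

\begin{thm}\label{main}
Let $P$ be a nontrivial hereditary property, and consider the problem of deciding whether $C^*(H)$ has $P$ for a given $H$.
\begin{enumerate}
\item If some non-elementary free hypergraph C*-algebra has $P$, then the problem is $\Pi^0_2$-hard.
\item Otherwise the problem is $\Sigma^0_1$-complete.
\end{enumerate}
\end{thm}

\begin{proof}
In the first case, $P$ holds for $A=T\oplus\C$ or for $A=M_3$, by Proposition~\ref{minimal}. Choose $H_0$ such that $C^*(H_0)$ does not have $P$. This algebra is nonzero because $P$ is hereditary. By Theorem~\ref{gap}, $C^*(H_\varphi)$ has $P$ if and only if $\varphi$ is true.

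In the second case, hardness is Lemma~\ref{markov}. We have $\C^n\subseteq\C^{n+1}$ and $T_k\subseteq T_{k+1}$. So there are $N,K\in\{0,1,\ldots,\infty\}$ such that the free hypergraph C*-algebras with $P$ are the $\C^n$ with $n<N$ and the $T_k$ with $k<K$. Being isomorphic to some $\C^n$ is $\Sigma^0_1$ by Proposition~\ref{comm}. Being zero or isomorphic to some $T_k$ is $\Sigma^0_1$ by Lemma~\ref{three}(3). In either case the isomorphism type is determined by the number of characters, which is $n$ for $\C^n$ and $2^k$ for $T_k$. This number is computed from $H$ by counting the $\{0,1\}$-valued solutions of the edge relations.
\end{proof}

In particular, commutativity is $\Sigma^0_1$-complete. It matters here that subalgebras need not contain the unit: having a character passes to all subalgebras that do, and it is decidable.

\subsection{Residual finite-dimensionality and other examples}

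\begin{thm}\label{rfd}
Each of the following problems is $\Pi^0_2$-complete.
\begin{enumerate}
\item Given $H$, is $C^*(H)$ residually finite-dimensional?
\item For fixed $d\ge2$: given $H$, do all irreducible representations of $C^*(H)$ have dimension at most $d$?
\item Given $H$ and $x\in\Q[H]$, is $x=0$ in $C^*(H)$? This remains so for $x$ of the form $p_v-p_w$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two properties are hereditary. They hold for the non-elementary algebra $T\oplus\C$, and fail for $B_\infty$ from Example~\ref{infinite}. So they are $\Pi^0_2$-hard by Theorem~\ref{main}. For the third problem, let $F_i$ be the frame of the variable $t$ in the proof of Theorem~\ref{gap}. If $\varphi$ is true, then $a_0^i=a_0^0$. If it is false, then these two projections differ in the representation $\pi$.

Now for the upper bounds. $C^*(H)$ is residually finite-dimensional if and only if, for every polynomial $x$ over $\Q(i)$ and all rationals $0<r<r'$, either $\|x\|<r'$ or some finite-dimensional representation satisfies $\|\pi(x)\|>r$. This is a $\Pi^0_2$ condition. So is $x=0$, since it means that $\|x\|<r$ for all rational $r>0$. Finally, by the Amitsur--Levitzki theorem, the second property holds if and only if the standard polynomial of degree $2d$ vanishes on all tuples of monomials in the $p_v$.
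\end{proof}

\begin{cor}\label{others}
For each of the following properties, it is $\Pi^0_2$-hard to decide whether $C^*(H)$ has it: being isomorphic to $M_3$, being finite-dimensional, type~I, nuclear, exact, quasidiagonal, stably finite or simple, and having a faithful tracial state.
\end{cor}

\begin{proof}
Use Theorem~\ref{gap} with $A=M_3$ and $C^*(H_0)=T_3\oplus B_\infty$. All the properties hold for $M_3$. If $\varphi$ is false, then $C^*(H_\varphi)$ contains $T_3$, and hence the full C*-algebra of a free group on two generators. So it is not exact~\cite{bo}, which rules out the first five properties. It has $M_3$ as a proper quotient, so it is not simple. The remaining properties imply stable finiteness, which fails because of $B_\infty$.
\end{proof}

\begin{rem}
The one problem from~\cite[Section~3]{fritz} which we have not yet located is whether $C^*(H)$ is nonzero without finite-dimensional representations. It is $\Pi^0_1$-complete, and hence not semi-decidable. Indeed, both conditions are $\Pi^0_1$, and $C^*(H)*B_\infty$ satisfies them if and only if $C^*(H)\ne0$.
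\end{rem}

\subsection{Independence from extensions of ZFC}

The sentences shown to be independent in~\cite{fritz} are derived from instances of the halting problem. We can now allow the correct answers to all such instances, and more, as axioms.

\begin{cor}\label{zfc}
Let $\mathcal F$ be a recursively axiomatized extension of ZFC whose arithmetical consequences are true. Let $\mathcal F^+$ be $\mathcal F$ together with all true $\Sigma^0_2$ sentences. Then there is a hypergraph $H$ with $C^*(H)\cong M_3$ such that the sentence ``$C^*(H)$ is residually finite-dimensional'' is independent of $\mathcal F^+$.
\end{cor}

\begin{proof}
Take the hypergraphs $H_\varphi$ from the proof of Corollary~\ref{others}. By the proof of Theorem~\ref{rfd}, the sentence in question is equivalent in ZFC to an arithmetical one. All arithmetical consequences of $\mathcal F^+$ are true, so $\mathcal F^+$ never decides it wrongly. The set of $\varphi$ for which $\mathcal F^+$ proves that $C^*(H_\varphi)$ is residually finite-dimensional is therefore a $\Sigma^0_2$ set of true $\Pi^0_2$ sentences. The set of all true $\Pi^0_2$ sentences is not $\Sigma^0_2$. So some true $\varphi$ is missing, and we take $H=H_\varphi$.
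\end{proof}

\subsection{Concluding remarks}

Corollary~\ref{others} only gives lower bounds, and we have not determined the exact complexity of the properties listed there.

\begin{prob}
Is one of these properties strictly harder than $\Pi^0_2$?
\end{prob}

Our classification is complete for hereditary properties, but not for all Markov properties. Taking direct sums in Theorem~\ref{gap} shows that a Markov property is $\Pi^0_2$-hard if it holds for $A'\oplus M_3$ or $A'\oplus T\oplus\C$, where $A'$ is any free hypergraph C*-algebra. On the other hand, the proof of Theorem~\ref{main} shows that being isomorphic to a fixed elementary algebra is semi-decidable.

\begin{prob}
Is it $\Pi^0_2$-hard to decide whether $C^*(H)\cong A$, for every fixed non-elementary free hypergraph C*-algebra $A$? What about $A=\C^2*\C^3$?
\end{prob}

\end{document}
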